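# Weak solutions of the compressible Navier–Stokes equations in a single limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the barotropic Navier–Stokes equations on the $d$-dimensional torus have finite-energy renormalized weak solutions for every $\gamma>d/2$. The approximation has one parameter and no artificial pressure. One estimate, obtained by testing the momentum equation with a mollified power of the density, gives both the integrability of the pressure and the effective viscous flux identity. No singular integrals are used.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, consider

$$
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad 
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}S(u)+\nabla\rho^\gamma=0. \tag{1}
$$

Here $S(u)=\mu(\nabla u+\nabla u^{\mathsf T})+\xi(\operatorname{div}u)I$, with $\mu>0$ and $\nu:=2\mu+\xi>0$. The usual assumption $2\mu+d\xi>0$ implies $\nu>0$.

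**Theorem 1.** *Let $\gamma>d/2$ and $0<T<\infty$. Let $0\le\rho_0\in L^\gamma$ with $M:=\int\rho_0>0$. Let $m_0=0$ a.e. on $\{\rho_0=0\}$, and let $|m_0|^2/\rho_0\in L^1$. Then (1) has a distributional solution $(\rho,u)$, with $\rho\ge0$, that has the following properties.*

1. *$u\in L^2(0,T;H^1)$, $\rho\in C_{\rm weak}([0,T];L^\gamma)$ and $\rho u\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$. Moreover $\rho(0)=\rho_0$ and $(\rho u)(0)=m_0$.*

2. *For every $\beta\in C^1[0,\infty)$ that is constant for large arguments,*
$$\partial_t\beta(\rho)+\operatorname{div}(\beta(\rho)u)=(\beta(\rho)-\rho\beta'(\rho))\operatorname{div}u,$$
*with initial datum $\beta(\rho_0)$.*

3. *Put $E=\int\big(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1}\big)$ and $E_0=\int\big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\gamma}{\gamma-1}\big)$. For all $0\le\psi\in C_c^1([0,T))$,*
$$-\int_0^T\psi'E\,dt+\int_0^T\psi\int S(u):\nabla u\,dx\,dt\le\psi(0)E_0 .$$
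*In particular, $E(t)+\int_0^t\!\int S(u):\nabla u\le E_0$ for a.e. $t$.*

This contains the main theorem of Chaudhuri, Mucha and Zatorska [CMZ], which assumes $\gamma\ge3/2$ for $d=2$ and $\gamma\ge9/5$ for $d=3$.

### Known results and proofs

Existence in the range of [CMZ] is due to Lions [L]. The range $\gamma>d/2$ is due to Feireisl, Novotný and Petzeltová [F1, FNP, F2]. In three dimensions, recent preprints reach $\gamma>4/3$ on the torus (Hong, Peng and Zhu [HPZ]) and $\gamma>9/8$ on $\mathbb R^3$ (Liu and Zhang [LZ]). Both add substantial new estimates to a construction with artificial pressure. Our contribution is a new proof, and we claim no new exponent.

The simplest complete proof that we know is the one in [FNP], presented in the books [F2, NS]. It successively removes a Galerkin truncation, an artificial diffusion and an artificial pressure. The proof in [CMZ] has five limits and uses the compactness method of Bresch and Jabin [BJ]. A later variant [CMP] has three limits and is carried out for a model with linear inertia. Karper's numerical scheme [K] converges in one limit, but requires $\gamma>3$.

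| | [FNP] | [CMZ] | This paper |
|---|---|---|---|
| Successive limits of approximate systems | 3 | 5 | 1 |
| Effective-flux compactness arguments | 2 | 5 | 1 |
| Artificial pressure | yes | yes | no |
| $L^p$ theory of singular integrals | yes | yes | no |
| Parabolic maximal regularity | yes | yes | no |
| Div–curl lemma or transported weights | yes | yes | no |

### What is new

**Diffusion acts on a small power $z=\rho^{1/s}$ of the density.** With the usual term $\varepsilon\Delta\rho$, the equation for a power of $\rho$ contains a quadratic gradient term that obstructs the pressure estimate. The classical proof therefore builds its test function from $\rho$ itself, and this requires an artificial pressure. We make the equation for $z$ linear instead. The quadratic term then appears as a loss of mass, which has a favourable sign and vanishes in the limit.

**The test function is a mollification of $z$.** It replaces the Bogovskii operator and $\nabla\Delta^{-1}$. Its material derivative is controlled by Hölder's inequality, and integrating over the mollification scale gives the main estimate (Proposition 3).

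**Renormalization is automatic.** A short commutator estimate shows that nonnegative sub- and supersolutions of the continuity equation in $L^\infty_tL^\gamma_x$ can be renormalized (Lemma 4). No $L^2$ bound on the density is needed.

Several ideas come from earlier work. The flux identity and the comparison of $\rho$ with the weak limit of its small powers are from [L]. The observation that density oscillations are more integrable than the density is from [F1]; a Young measure version appears in [LZ]. The correction $\varepsilon\nabla\rho\cdot\nabla u$ is from [FNP]. Li and Xin [LX] used diffusion of $\sqrt\rho$ for degenerate viscosities, and quantitative flux estimates appear in [BJ]. Lemma 4 refines the argument of DiPerna and Lions [DL]. That positivity extends their range of exponents was shown, for uniqueness and by Lagrangian methods, in [BCD].

### Standard tools

Besides basic facts about Lebesgue and Sobolev spaces, we use the following.

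- Classical solvability and the maximum principle for a linear heat equation with spatially smooth lower-order coefficients.
- Schaefer's theorem: a continuous compact map $\Phi$ of a Banach space has a fixed point if the solutions of $v=\lambda\Phi(v)$, $0\le\lambda\le1$, form a bounded set.
- Helly's theorem: a bounded sequence in $W^{1,1}(0,T)$ has a subsequence that converges everywhere.
- Young measures [M, §3]. Let $v_n$ be bounded in $L^2(Q)$, where $|Q|<\infty$, with values in a closed set $A\subset\mathbb R^N$. Along a subsequence there is a measurable family of probability measures on $A$, indexed by $Q$ and with expectation $\langle\cdot\rangle$, such that the following holds for every Carathéodory function $\Psi$. If $\Psi\ge0$, then $\int_Q\langle\Psi\rangle\le\liminf\int_Q\Psi(\cdot,v_n)$. If $\Psi(\cdot,v_n)$ is bounded in $L^a(Q)$ for some $1<a<\infty$, then it converges weakly to $\langle\Psi\rangle$.

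### Notation

We write $Q_\tau=(0,\tau)\times\mathbb T^d$ and $Q=Q_T$. Unmarked integrals and the norms $\|\cdot\|_a$ are over $\mathbb T^d$, and $a'$ is the conjugate exponent of $a$.

Since $\gamma>d/2$, we can fix $s\ge4$ so large that, with $q=s\gamma$,
$$\alpha:=1-\frac d{2\gamma}-\frac dq>0 .$$
Define $\ell$ and $r$ by
$$
\frac1\ell=\frac12+\frac1{2\gamma},\qquad \frac1\ell+\frac1r+\frac1q=1 .
$$
Then $\frac1r=\frac12-\frac{1-\alpha}d$ and $\ell'<r<\infty$. Thus the embeddings $H^1\subset L^r$ and $L^\ell\subset H^{-1}$ are compact. The Gagliardo–Nirenberg inequality, applied to $v-v(\cdot-y)$, gives
$$
\|v-v(\cdot-y)\|_r\le C|y|^\alpha\|\nabla v\|_2. \tag{2}
$$

For a Schwartz function $K$ on $\mathbb R^d$, put $K_h=h^{-d}K(\cdot/h)$. For periodic $v$, Young's inequality gives
$$
\|K_h*v\|_c\le Ch^{-d(1/a-1/c)}\|v\|_a\qquad(0<h\le1,\ 1\le a\le c\le\infty). \tag{3}
$$
We use the commutator
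$$
\begin{aligned}
[u,K]w(x)&:=u\cdot\nabla(K*w)-K*\operatorname{div}(wu)\\
&=\int_{\mathbb R^d}\big(u(x)-u(x-y)\big)\cdot\nabla K(y)\,w(x-y)\,dy .
\end{aligned} \tag{4}
$$

Finally, "$\partial_tf+\operatorname{div}(fu)\le g$ with datum $f_0$" means that the inequality holds in distributions on $(-\infty,T)\times\mathbb T^d$ after setting $f=f_0$, $u=0$ and $g=0$ for $t<0$. The same convention applies to $\ge$ and $=$.

## 2. The approximation

Let $\varepsilon=1/n$ with $n\ge2$. Constants $C$ never depend on $\varepsilon$. Let $X_\varepsilon$ be the space of $\mathbb R^d$-valued trigonometric polynomials with frequencies $j\in\mathbb Z^d$, $|j|\le\varepsilon^{-2}$. We seek $z>0$ and $u(t)\in X_\varepsilon$ such that, with
$$\rho=z^s,\qquad p=\rho^\gamma=z^q,\qquad \kappa(t)=M-\int\rho(t),$$
we have
$$
\partial_tz+u\cdot\nabla z+\tfrac1s z\operatorname{div}u=\varepsilon\Delta z, \tag{5}
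$$
$$
\int\Big(\rho\,\partial_tu+(\rho u-\varepsilon\nabla\rho)\cdot\nabla u+\kappa u-\operatorname{div}S(u)+\nabla p\Big)\cdot\varphi=0\quad\text{for all }\varphi\in X_\varepsilon. \tag{6}
$$
The friction $\kappa u$ serves only to control the mean of $u$ if mass is lost.

**Initial data.** Choose smooth $z_{0,n}>0$ converging to $z_0:=\rho_0^{1/s}$ in $L^q$, normalized so that $\rho_{0,n}=z_{0,n}^s$ has mass $M$. Put $v_0=m_0/\sqrt{\rho_0}\in L^2$, with $v_0=0$ on the vacuum. Let $\sqrt{\rho_{0,n}}\,u_{0,n}$ be the $L^2$-orthogonal projection of $v_0$ onto $\sqrt{\rho_{0,n}}\,X_\varepsilon$. Then the initial energies satisfy $\limsup E_n(0)\le E_0$. For each trigonometric polynomial $\varphi$ and large $n$,
$$\int\rho_{0,n}u_{0,n}\cdot\varphi=\int\sqrt{\rho_{0,n}}\,v_0\cdot\varphi\longrightarrow\int m_0\cdot\varphi .$$

**Two identities.** For $a\ge1$, multiplying (5) by $az^{a-1}$ gives
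$$
\partial_tz^a+\operatorname{div}(z^au)=\Big(1-\frac as\Big)z^a\operatorname{div}u+\varepsilon\Delta z^a-\sigma_a, \tag{7}
$$
where
$$\sigma_a=\varepsilon a(a-1)z^{a-2}|\nabla z|^2=4\varepsilon\big(1-\tfrac1a\big)|\nabla z^{a/2}|^2\ge0 .$$
The case $a=s$ reads $\partial_t\rho+\operatorname{div}(\rho u-\varepsilon\nabla\rho)=-\sigma_s$. In particular, $\kappa(t)=\int_{Q_t}\sigma_s\in[0,M]$. It also puts (6) in conservative form. With
$$m=\rho u,\qquad R=(\sigma_s+\kappa)u,$$
every $\varphi\in C^1([0,T];X_\varepsilon)$ satisfies
$$
\frac d{dt}\int m\cdot\varphi=\int\Big(m\cdot(\partial_t+u\cdot\nabla)\varphi+p\operatorname{div}\varphi-S(u):\nabla\varphi-\varepsilon u\cdot(\nabla\rho\cdot\nabla)\varphi-R\cdot\varphi\Big). \tag{8}
$$

**Lemma 2.** *Problem (5)–(6) has a solution on $[0,T]$ that is $C^1$ in $t$ and smooth in $x$. It satisfies $E'+\int S(u):\nabla u\le0$ and the following bounds:*
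$$
\sup_t\big(\|z\|_q+\|m\|_\ell\big)+\|u\|_{L^2H^1}\le C, \tag{9}
$$
$$
\int_Q(\sigma_2+\sigma_s+\sigma_q)\le C,\qquad \big\|(z,\sqrt\rho,\sqrt p)\big\|_{L^2H^1}\le C\varepsilon^{-1/2}, \tag{10}
$$
$$
\|R\|_{L^1(Q_\tau)}^2\le C\int_{Q_\tau}\sigma_s,\qquad 
\varepsilon\int_0^T\big\||u||\nabla\rho|+\rho|\nabla u|\big\|_{q'}\,dt\le C\sqrt\varepsilon . \tag{11}
$$

*Proof.* **Existence.** Given $v\in Y=C([0,T];X_\varepsilon)$, solve the linear equation (5) with velocity $v$. For each $k$, the map $v\mapsto z\in C^1([0,T];C^k)$ is continuous and bounded on bounded sets. The maximum principle gives
$$z\ge(\min z_{0,n})\exp\Big(-\int_0^T\|\operatorname{div}v\|_\infty\,dt\Big).$$
With this $z$, replace $\rho u-\varepsilon\nabla\rho$ by $\rho v-\varepsilon\nabla\rho$ in (6). The result is a linear ODE for $u$ with a positive definite mass matrix. Let $\Phi(v)$ be its solution with datum $u_{0,n}$. The map $\Phi:Y\to Y$ is continuous. It sends bounded sets to bounded sets of $C^1([0,T];X_\varepsilon)$, so it is compact.

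Suppose $u=\lambda\Phi(u)$ with $0\le\lambda\le1$. Then $u$ solves (5)–(6) with $\lambda\nabla p$ in place of $\nabla p$ and with datum $\lambda u_{0,n}$. Test with $u$ and use (7) for $a=s$ and $a=q$:
$$
\frac d{dt}\int\Big(\frac{\rho|u|^2}2+\frac{\lambda p}{\gamma-1}\Big)+\int\Big(S(u):\nabla u+\Big(\frac{\sigma_s}2+\kappa\Big)|u|^2+\frac{\lambda\sigma_q}{\gamma-1}\Big)=0. \tag{12}
$$
Here
$$\int S(u):\nabla u=\mu\|\nabla u\|_2^2+(\mu+\xi)\|\operatorname{div}u\|_2^2\ge\min(\mu,\nu)\|\nabla u\|_2^2 .$$
Since $X_\varepsilon$ is finite-dimensional, (12) bounds $\int_0^T\|\operatorname{div}u\|_\infty\,dt$ independently of $\lambda$. Hence $\rho$ is bounded below, and (12) then bounds $u$ in $Y$. Schaefer's theorem gives a solution.

**Bounds.** Take $\lambda=1$ in (12). This gives the energy inequality and bounds, uniformly in $\varepsilon$, the quantities
$$\|z\|_q,\qquad \|m\|_\ell\le\|\sqrt\rho\|_{2\gamma}\|\sqrt\rho\,u\|_2,\qquad \int_Q\big(|\nabla u|^2+\sigma_q+(\sigma_s+\kappa)|u|^2\big).$$
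Since $\int(\rho+\kappa)=M$, the mean $\bar u=\int u$ satisfies
$$M|\bar u|^2\le2\int(\rho+\kappa)|u|^2+2\|\rho+\kappa\|_\gamma\|u-\bar u\|_{\ell'}^2 .$$
Integrating in time and using the Sobolev–Poincaré inequality completes (9).

Next, $\int_Q\sigma_s\le M$. By (7) with $a=2$, and because $q\ge4$,
$$\int_Q\sigma_2\le\int z_{0,n}^2+\int_Qz^2|\operatorname{div}u|\le C.$$
This proves (10). The first bound in (11) follows from Cauchy–Schwarz and $\kappa(t)=\int_{Q_t}\sigma_s$. For the second, $\frac1{q'}=\frac1{2\gamma}+\frac12+\frac1r$ gives
$$\big\||u||\nabla\rho|+\rho|\nabla u|\big\|_{q'}\le C\|\sqrt\rho\|_{2\gamma}\|\sqrt\rho\|_{H^1}\|u\|_{H^1},$$
and we apply (9) and (10). ∎

## 3. The main estimate

Fix a real radial Schwartz function $\eta$ with $\int_{\mathbb R^d}\eta=1$ whose Fourier transform is supported in the unit ball. Let $F=p-\nu\operatorname{div}u$ be the effective viscous flux.

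**Proposition 3.** *Let $\phi\in C^\infty(\overline Q)$ and $w=\phi z$. For $\varepsilon^2\le\delta\le1$,*
$$
\Big|\int_QF\,(w-\eta_\delta*w)\Big|\le C_\phi\big(\delta^\alpha+\sqrt\varepsilon\,|\log\varepsilon|\big). \tag{13}
$$

*Proof.* Since $\sigma_1=0$, (7) gives $\partial_tw+\operatorname{div}(wu)=\varepsilon\Delta w+g$, where
$$g=z\Big(\partial_t\phi+u\cdot\nabla\phi+\big(1-\tfrac1s\big)\phi\operatorname{div}u-\varepsilon\Delta\phi\Big)-2\varepsilon\nabla\phi\cdot\nabla z .$$
By (9) and (10), $w$ is bounded in $L^\infty L^q$ and $g$ is bounded in $L^2L^b$, where $\frac1b=\frac12+\frac1q$.

Put $\zeta(y)=y\,\eta(y)$. For $\varepsilon^2\le h\le1$, we use in (8) the test function
$$\varphi=\zeta_h*w .$$
It is admissible because its frequencies satisfy $|j|\le1/h$. From $\operatorname{div}\zeta_h=-\partial_h\eta_h$ we get $\operatorname{div}\varphi=-\partial_h(\eta_h*w)$. Since $\eta$ is radial, $\nabla\varphi$ is symmetric, and integration by parts gives $\int S(u):\nabla\varphi=\nu\int\operatorname{div}u\operatorname{div}\varphi$. Finally,
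$$(\partial_t+u\cdot\nabla)\varphi=[u,\zeta_h]w+\zeta_h*g+\varepsilon\Delta\varphi .$$
Thus (8), integrated in time, becomes
$$
\begin{aligned}
\frac d{dh}\int_QF\,(\eta_h*w)={}&\int_Qm\cdot\big([u,\zeta_h]w+\zeta_h*g\big)\\
&-\Big[\int m\cdot\varphi\Big]_0^T-\int_QR\cdot\varphi\\
&-\varepsilon\int_Q\big(\nabla m:\nabla\varphi+u\cdot(\nabla\rho\cdot\nabla)\varphi\big).
\end{aligned}
$$

We estimate the three lines in turn. By (2), (4) and $\frac1{\ell'}=\frac1r+\frac1q$,
$$\|[u,\zeta_h]w\|_{\ell'}\le C\|\nabla u\|_2\|w\|_q\int_{\mathbb R^d}|y|^\alpha|\nabla\zeta_h(y)|\,dy\le Ch^{\alpha-1}\|\nabla u\|_2 .$$
By (3) and $d(\frac1b-\frac1{\ell'})=1-\alpha$, also $\|\zeta_h*g\|_{\ell'}\le Ch^{\alpha-1}\|g\|_b$. Since $m$ is bounded in $L^\infty L^\ell$, the first line is $O(h^{\alpha-1})$.

The second line is also $O(h^{\alpha-1})$, because $\|\varphi\|_\infty\le Ch^{-d/q}\le Ch^{\alpha-1}$ and $R$ is bounded in $L^1(Q)$. The third line is $O(\sqrt\varepsilon/h)$, by (11) and $\|\nabla\varphi\|_q\le C/h$.

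Integrating over $h\in[\varepsilon^2,\delta]$ gives (13) with $\eta_{\varepsilon^2}*w-\eta_\delta*w$ in place of $w-\eta_\delta*w$. In the remainder, move the convolution onto $p$ in the pressure term:
$$
\Big|\int_QF\,(w-\eta_{\varepsilon^2}*w)\Big|\le C\varepsilon^2\int_0^T\big(\|\nabla p\|_{q'}\|w\|_q+\|\nabla u\|_2\|\nabla w\|_2\big)\,dt\le C\varepsilon .
$$
The last step uses $\|\nabla p\|_{q'}\le2\|\sqrt p\|_r\|\nabla\sqrt p\|_2$ and (10). ∎

Take $\phi=1$ and $\delta=1$. The integrals $\int_QF\,(\eta*z)$ and $\int_Qz\operatorname{div}u$ are bounded by (9), so we obtain the pressure estimate
$$
\int_Qz^{q+1}\le C. \tag{14}
$$

## 4. Renormalization

The next lemma does not involve the approximation.

**Lemma 4.** *Let $u\in L^2H^1$, $0\le f\in L^\infty L^\gamma$, $0\le f_0\in L^\gamma$ and $g\in L^1(Q)$. Suppose that $\partial_tf+\operatorname{div}(fu)\le g$ with datum $f_0$. Let $\beta\in C^1[0,\infty)$ be nondecreasing and constant for large arguments. Then*
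$$\partial_t\beta(f)+\operatorname{div}(\beta(f)u)\le\big(\beta(f)-f\beta'(f)\big)\operatorname{div}u+\beta'(f)g$$
*with datum $\beta(f_0)$. The same holds with both inequalities reversed.*

*Proof.* Let $B$ be the unit ball. Choose a mollifier $\omega=\chi^2$ with $\chi\in C_c^\infty(B)$, so that $|\nabla\omega|\le C\sqrt\omega$. The function $f^\delta=\omega_\delta*f$ satisfies
$$\partial_tf^\delta+u\cdot\nabla f^\delta\le\omega_\delta*g+[u,\omega_\delta]f.$$
Multiply by $\beta'(f^\delta)\ge0$, justifying the chain rule by a further mollification in time:
$$\partial_t\beta(f^\delta)+\operatorname{div}(\beta(f^\delta)u)\le\beta(f^\delta)\operatorname{div}u+\beta'(f^\delta)\big(\omega_\delta*g+[u,\omega_\delta]f\big).$$
As $\delta\to0$, the functions $\beta(f^\delta)$ and $\beta'(f^\delta)$ converge boundedly and in measure to $\beta(f)$ and $\beta'(f)$. It therefore suffices to show, for every $v\in L^2H^1$, that
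$$
\beta'(f^\delta)\,[v,\omega_\delta]f\longrightarrow-\beta'(f)f\operatorname{div}v\quad\text{in }L^1(Q). \tag{15}
$$

For smooth $v$, Taylor's formula in (4) gives
$$[v,\omega_\delta]f=\sum_{i,j}\partial_jv_i\,\big((y_j\partial_i\omega)_\delta*f\big)+O(\delta)\longrightarrow-f\operatorname{div}v\quad\text{in }L^1(Q),$$
and (15) follows. Both sides of (15) are linear in $v$, and $f\beta'(f)$ is bounded. By density, it remains to bound the left side in $L^1(Q)$ by $C\|v\|_{L^2H^1}$, uniformly in $\delta$.

Fix $t$ and put $V_x(y)=(v(x)-v(x-\delta y))/\delta$. Hölder's inequality with exponents $2$, $2\gamma$, $\ell'$, followed by the embedding $H^1(B)\subset L^{\ell'}(B)$, gives
$$
\begin{aligned}
|[v,\omega_\delta]f(x)|&\le C\int_B\big(\omega(y)f(x-\delta y)\big)^{1/2}f(x-\delta y)^{1/2}\,|V_x(y)|\,dy\\
&\le Cf^\delta(x)^{1/2}\Big(\int_Bf(x-\delta y)^\gamma\,dy\Big)^{1/(2\gamma)}\|V_x\|_{H^1(B)} .
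\end{aligned}
$$
The first factor becomes bounded after multiplication by $\beta'(f^\delta)$. The second has norm at most $C\|f\|_\gamma^{1/2}$ in $L^{2\gamma}_x\subset L^2_x$. The third has norm at most $C\|\nabla v\|_2$ in $L^2_x$. Cauchy–Schwarz and integration in time give the required bound. The proof for the reversed inequalities is identical. ∎

## 5. Proof of Theorem 1

From now on the approximate solutions carry the index $n$, and letters without an index denote limits. We pass to subsequences without relabelling.

### Step 1. Weak limits

By (9) and (14), we may assume
$$u_n\rightharpoonup u\ \text{ in }L^2H^1,\qquad z_n\rightharpoonup z\ \text{ in }L^{q+1}(Q),\qquad F_n\rightharpoonup F\ \text{ in }L^{1+1/q}(Q).$$
By (7), (8) and Lemma 2, each Fourier coefficient of $z_n$, $\rho_n$ and $m_n$ is bounded in $W^{1,1}(0,T)$. Helly's theorem and a diagonal argument give, for every $t$,
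$$z_n(t)\rightharpoonup z(t)\ \text{ in }L^q,\qquad\rho_n(t)\rightharpoonup\rho(t)\ \text{ in }L^\gamma,\qquad m_n(t)\rightharpoonup m(t)\ \text{ in }L^\ell .$$
These spaces embed compactly in $H^{-1}$. By dominated convergence, all three sequences converge strongly in $L^2H^{-1}$. Pairing them with $u_n$ yields
$$
z_nu_n\to zu,\qquad\rho_nu_n\to\rho u=m,\qquad m_n\otimes u_n\to\rho u\otimes u, \tag{16}
$$
when tested against smooth functions on any $\overline{Q_\tau}$. We must still prove that $\rho=z^s$ and that no mass is lost.

### Step 2. Consequences of the main estimate

For fixed $\delta$, we have $\eta_\delta*(\phi z_n)\to\eta_\delta*(\phi z)$ pointwise and boundedly, hence in $L^{q+1}(Q)$. So (13) gives
$$\limsup_n\Big|\int_QF_n\phi z_n-\int_QF\,\big(\eta_\delta*(\phi z)\big)\Big|\le C_\phi\delta^\alpha .$$
As $\delta\to0$, $\eta_\delta*(\phi z)\to\phi z$ in $L^{q+1}(Q)$. Hence $\int_Q\phi F_n(z_n-z)\to0$. Since also $\int_Q\phi z^q(z_n-z)\to0$, we obtain
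$$\int_Q\phi\,(z_n^q-z^q)(z_n-z)-\int_Q\phi\,(z_n-z)\,\nu\operatorname{div}u_n\longrightarrow0 .$$

Let $(Z,D)$ denote the variables of the Young measure of $(z_n,\nu\operatorname{div}u_n)$. Then
$$\langle Z\rangle=z,\qquad\langle Z^s\rangle=\rho,\qquad H:=\langle D^2\rangle^{1/2}\in L^2(Q).$$
The sequence $(z_n-z)\operatorname{div}u_n$ is bounded in $L^{4/3}(Q)$. Taking arbitrary $\phi\ge0$ in the last limit, we therefore find
$$
0\le\big\langle(Z^q-z^q)(Z-z)\big\rangle\le\big\langle(Z-z)D\big\rangle\quad\text{a.e. in }Q. \tag{17}
$$

We draw two conclusions. First, the weak limit of $z_n\operatorname{div}u_n$ is at least $z\operatorname{div}u$. Passing to the limit in (7) for $a=1$ and $a=s$ thus gives
$$
\partial_tz+\operatorname{div}(zu)\ge\big(1-\tfrac1s\big)z\operatorname{div}u,\qquad\partial_t\rho+\operatorname{div}(\rho u)\le0, \tag{18}
$$
with data $z_0$ and $\rho_0=z_0^s$.

Second,
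$$
0\le\rho-z^s\in L^2(Q). \tag{19}
$$
The sign is Jensen's inequality. For the integrability, put $W=|Z-z|$. The quantity $|Z^q-z^q|$ is comparable to $W^q+z^{q-1}W$, with constants depending only on $q$. By Hölder's inequality and (17),
$$\langle W^2\rangle^{1/2}\big\langle W^q+z^{q-1}W\big\rangle\le\big\langle W^{q+1}+z^{q-1}W^2\big\rangle\le C\langle W^2\rangle^{1/2}H .$$
Since $\langle W^2\rangle$ is finite a.e., it follows that $\langle|Z^q-z^q|\rangle\le CH$; this is trivial where $\langle W^2\rangle=0$. Finally,
$$|Z^s-z^s|\le|Z^q-z^q|^{1/\gamma}\le1+|Z^q-z^q|,$$
so $\rho-z^s\le1+CH$. This proves (19).

### Step 3. Strong convergence

Fix a smooth nondecreasing $\beta$ with $\beta(y)=y$ on $[0,1]$ and $\beta$ constant on $[2,\infty)$. For $k\in\mathbb N$, put
$$\beta_k(y)=k\beta(y/k),\qquad G_k(y)=\beta_k(y)-y\beta_k'(y).$$
The function $G_k$ vanishes on $[0,k]$ and is Lipschitz uniformly in $k$.

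Apply Lemma 4 to the two inequalities (18), with the functions $\beta_k(z^a)$, $a\ge1$, and $\beta_k(\rho)$. Integrating in space and time gives, for a.e. $\tau$,
$$
\int\beta_k(z^a)(\tau)\ge\int\beta_k(z_0^a)+\int_{Q_\tau}\Big(\beta_k(z^a)-\frac asz^a\beta_k'(z^a)\Big)\operatorname{div}u, \tag{20}
$$
$$
\int\beta_k(\rho)(\tau)\le\int\beta_k(\rho_0)+\int_{Q_\tau}G_k(\rho)\operatorname{div}u .
$$
Take $a=s$ and subtract:
$$
\begin{aligned}
\int\big(\beta_k(\rho)-\beta_k(z^s)\big)(\tau)&\le\int_{Q_\tau}\big(G_k(\rho)-G_k(z^s)\big)\operatorname{div}u\\
&\le C\int_{Q\cap\{\rho>k\}}(\rho-z^s)\,|\operatorname{div}u| .
\end{aligned}
$$
By (19), the right side tends to zero as $k\to\infty$. The left side tends to $\int(\rho-z^s)(\tau)$. Hence $\rho=z^s$ a.e.

Consequently $\int_Qz_n^s\to\int_Qz^s$. Together with weak convergence, this gives $z_n\to z$ in $L^s(Q)$. By (14) and interpolation,
$$
z_n\to z\ \text{ in }L^q(Q),\qquad p_n\to\rho^\gamma\ \text{ in }L^1(Q). \tag{21}
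$$

### Step 4. No mass is lost

By (7) with $a=2$,
$$\int_{Q_\tau}\sigma_{2,n}=\int z_{0,n}^2-\int z_n^2(\tau)+\Big(1-\frac2s\Big)\int_{Q_\tau}z_n^2\operatorname{div}u_n .$$
Since $z_n^2\to z^2$ in $L^2(Q)$ and $z_n(\tau)\rightharpoonup z(\tau)$, we get, for a.e. $\tau$,
$$\limsup_n\int_{Q_\tau}\sigma_{2,n}\le\int z_0^2-\int z^2(\tau)+\Big(1-\frac2s\Big)\int_{Q_\tau}z^2\operatorname{div}u\le0 .$$
The last inequality is (20) with $a=2$ and $k\to\infty$.

For every $L>0$, separating the sets $\{z_n\le L\}$ and $\{z_n>L\}$ gives
$$\sigma_{s,n}\le C\big(L^{s-2}\sigma_{2,n}+L^{s-q}\sigma_{q,n}\big).$$
Let $n\to\infty$ and then $L\to\infty$, using (10) and $s<q$. Together with (11), this shows that for every $\tau<T$,
$$
\sigma_{s,n}\to0\quad\text{and}\quad R_n\to0\qquad\text{in }L^1(Q_\tau). \tag{22}
$$

### Step 5. Conclusion

Since $T$ is arbitrary, it suffices to verify the theorem on $[0,\tau]$ for each $\tau<T$.

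Take test functions that are smooth in time and trigonometric polynomials of fixed degree in space. Use them in (7) with $a=s$ and in (8), and integrate over $[0,t]$ with $t\le\tau$. By (11), (16), (21) and (22), every term passes to the limit. For every $t\in[0,\tau]$ we obtain
$$\int\rho(t)\phi(t)-\int\rho_0\phi(0)=\int_{Q_t}\rho\,(\partial_t+u\cdot\nabla)\phi,$$
$$\int m(t)\cdot\varphi(t)-\int m_0\cdot\varphi(0)=\int_{Q_t}\Big(\rho u\cdot(\partial_t+u\cdot\nabla)\varphi+\rho^\gamma\operatorname{div}\varphi-S(u):\nabla\varphi\Big).$$
By density, these identities hold for all smooth test functions, so $(\rho,u)$ solves (1). They also show that the Fourier coefficients of $\rho$ and $m$ are continuous in time and take the prescribed initial values. With the bounds (9), this gives assertion 1.

Assertion 2 follows from Lemma 4, applied with both signs, because every admissible $\beta$ is a difference of two nondecreasing admissible functions.

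For assertion 3, Lemma 2 gives
$$-\int_0^T\psi'E_n\,dt+\int_Q\psi\,S(u_n):\nabla u_n\le\psi(0)E_n(0).$$
The first term converges by (16) and (21). The second is a continuous nonnegative quadratic form on $L^2H^1$, so it is weakly lower semicontinuous. Since $\limsup E_n(0)\le E_0$, the energy inequality follows. ∎
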